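\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\PGSp{\mathrm{PGSp}}
\def\SO{\mathrm{SO}}
\def\OO{\mathrm{O}}
\def\GO{\mathrm{GO}}
\def\GSO{\mathrm{GSO}}
\def\PGSO{\mathrm{PGSO}}
\def\Spin{\mathrm{Spin}}
\def\Hom{\mathrm{Hom}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}

\title{Epsilon dichotomy and periods for $\GSp_6\times\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

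\begin{document}

\begin{abstract}
We prove the epsilon dichotomy predicted by Wan and Zhang for the model $(\GSp_6\times\GSp_4,\mathrm{G}(\Sp_4\times\Sp_2))$ over a $p$-adic field, for tempered representations with trivial central character. This includes the stable discrete series, which lie outside the reach of endoscopic reduction. Over a number field, we show under mild hypotheses that a non-zero period forces the central value of the degree $32$ $L$-function to be non-zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $F$ be a finite extension of $\mathbb{Q}_p$, and let $\pi_1,\pi_2,\pi_3$ be irreducible tempered representations of $\PGL_2(F)$. A theorem of Prasad \cite{Pra90}, \cite{Pra07} computes the space of invariant trilinear forms by a root number:
\[
\dim\Hom_{\PGL_2(F)}(\pi_1\otimes\pi_2\otimes\pi_3,\C)=\frac{1+\varepsilon(\frac12,\pi_1\times\pi_2\times\pi_3)}{2}.
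\]
In this paper we establish a formula of the same shape for $\GSp_6\times\GSp_4$.

Let $W=W_4\oplus W_2$ be an orthogonal sum of symplectic spaces of dimensions $4$ and $2$. Write $\nu$ for similitude characters, and put
\[
G=\GSp(W)\times\GSp(W_4),\qquad H=\{(a,a')\in\GSp(W_4)\times\GSp(W_2)\mid \nu(a)=\nu(a')\}.
\]
We embed $H$ in $G$ by $(a,a')\mapsto(a\oplus a',a)$. For an irreducible representation $\sigma\boxtimes\pi$ of $G$, set
\[
m(\sigma,\pi)=\dim\Hom_H(\sigma\boxtimes\pi,\C).
\]
This is one of the ten strongly tempered models of Wan and Zhang. Assuming the local Langlands correspondence, they showed in \cite{WZ1} that the multiplicities add up to $1$ over a tempered $L$-packet of $G$ together with the corresponding packet of a quaternionic inner form. In \cite{WZ2} they conjectured that the distinguished member lies on $G$ exactly when the root number of the $32$-dimensional representation $\Spin_7\otimes\Spin_5$ is $1$. They also gave a refinement which describes this member by root numbers of summands.

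We use Arthur's classification \cite{Art13} for the split groups $\Sp_6$, $\SO_5\simeq\PGSp_4$ and $\SO_8$. A parameter is a self-dual representation $M$ of the Weil--Deligne group of $F$, and $\Pi(M)$ denotes its packet. Let $A_M$ be the free $\Z/2\Z$-module on the isomorphism classes of irreducible summands of $M$ of the same type (orthogonal or symplectic) as $M$. For $a\in A_M$, let $M^a$ be the sum of the summands which occur in $a$, and let $z_M\in A_M$ be the sum of those of odd multiplicity in $M$. When $M$ is orthogonal, put
\[
A_M^+=\{a\in A_M\mid \dim M^a\text{ is even}\},\qquad A_M^1=\{a\in A_M^+\mid \det M^a=\1\}.
\]
For a symplectic representation $L$ we abbreviate $\varepsilon(L)=\varepsilon(\frac12,L,\psi)\in\{\pm1\}$.

An irreducible tempered representation $\pi$ of $\PGSp_4(F)$ has a $4$-dimensional symplectic parameter $N$, and is labelled by a character $\eta_\pi$ of $A_N/\langle z_N\rangle$. Let $\sigma$ be an irreducible tempered representation of $\PGSp_6(F)$. The constituents of its restriction to $\Sp_6(F)$ have a common $7$-dimensional parameter $\phi_\sigma$. Let $\Theta(\sigma)$ be its theta lift to the split group $\PGSO_8(F)$. When $\Theta(\sigma)\neq0$, we attach to $\sigma$ the following data (see \S\,\ref{SS:data}):
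\begin{itemize}
\item the \emph{spin parameter} $M_\sigma$, an $8$-dimensional orthogonal representation of determinant $\1$. It is obtained by applying triality to $\Theta(\sigma)$ and restricting to $\SO_8(F)$, as in the spin lifting of Chenevier--Gan \cite{CG} and Gan--Savin \cite{GS};
\item a character $\eta_\sigma$ of $A_{M_\sigma}^1/\langle z_{M_\sigma}\rangle$;
\item the finite set $\Pi(\sigma)$ of tempered representations of $\PGSp_6(F)$ whose theta lifts lie in the $L$-packet of $\Theta(\sigma)$ constructed by Xu \cite{Xu18}.
\end{itemize}

\begin{thm}\label{T:main}
Let $\sigma$ and $\pi$ be irreducible tempered representations of $\PGSp_6(F)$ and $\PGSp_4(F)$, and let $N$ be the parameter of $\pi$. If $\Theta(\sigma)=0$, then $m(\sigma,\pi)=0$. Suppose that $\Theta(\sigma)\neq0$, and write $M=M_\sigma$.

(1) We have $m(\sigma,\pi)\leq1$, with equality if and only if
\[
\eta_\sigma(a)=\varepsilon(M^a\otimes N)\ \text{ for all }a\in A_M^1,\qquad
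\eta_\pi(b)=\varepsilon(M\otimes N^b)\ \text{ for all }b\in A_N.
\]

(2) All members of $\Pi(\sigma)$ have spin parameter $M$, and $\sigma'\mapsto\eta_{\sigma'}$ is a bijection from $\Pi(\sigma)$ onto the set of characters of $A_M^1/\langle z_M\rangle$.

(3) We have
\[
\sum_{\sigma'\in\Pi(\sigma)}\ \sum_{\pi'\in\Pi(N)}m(\sigma',\pi')=\frac{1+\varepsilon(M\otimes N)}{2}.
\]
\end{thm}

In the stable case, no packets or labels are left in the conclusion.

\begin{corollary}\label{C:stable}
Suppose that the restriction of $\sigma$ to $\Sp_6(F)$ contains every member of $\Pi(\phi_\sigma)$, and that $N$ is irreducible. Then $\Theta(\sigma)\neq0$ and
\[
m(\sigma,\pi)=\frac{1+\varepsilon(M_\sigma\otimes N)}{2}.
\]
\end{corollary}

The conjecture of Wan and Zhang is stated in terms of a local Langlands correspondence for $G$. The next corollary shows that the dichotomy does not depend on our particular description of the packets.

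\begin{corollary}\label{C:WZ}
Suppose that the tempered dual of $\PGSp_6(F)$ is partitioned into packets $P$, with parameters $\tilde\phi_P$ valued in $\Spin_7(\C)$, such that:
\begin{itemize}
\item[(a)] restriction to $\Sp_6(F)$ gives a bijection from $P$ onto the set of $\GSp_6(F)$-orbits in $\Pi(\mathrm{std}\circ\tilde\phi_P)$;
\item[(b)] $M_\sigma\simeq\mathrm{spin}\circ\tilde\phi_P$ for all $\sigma\in P$ with $\Theta(\sigma)\neq0$;
\item[(c)] the sum of $m(\sigma,\pi)$ over $P\times\Pi(N)$ is at most $1$ for every tempered $N$.
\end{itemize}
Then the sum in \textup{(c)} equals $1$ if and only if $\varepsilon((\mathrm{spin}\circ\tilde\phi_P)\otimes N)=1$.
\end{corollary}

Conditions (a) and (b) express compatibility with the standard and the spin liftings. Condition (c) is part of the result of \cite{WZ1} recalled above.

\begin{rmk}
In \cite{WZ2}, the conjecture is proved over archimedean fields. Over $p$-adic fields, a packet which is not a single discrete series representation is treated there by reduction to smaller models, through parabolic induction and endoscopy. No such reduction exists for the discrete series in Corollary \ref{C:stable}. We impose no condition on $p$ or on the ramification.
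\end{rmk}

\begin{rmk}
The multiplicity does not change when $(\sigma,\pi)$ is replaced by $(\sigma\otimes\chi^{-1}\circ\nu,\pi\otimes\chi\circ\nu)$. Our results therefore cover all pairs with mutually inverse central characters which are trivial on $-1$. We do not treat central characters which are non-trivial on $-1$; for these the method would need the Gross--Prasad conjecture for general spin groups. Theorem \ref{T:main}-(1) is the recipe of the refined conjecture, with $\sigma$ labelled through its spin parameter. We do not prove that $\eta_\sigma$ agrees with the label obtained by restriction to $\Sp_6(F)$.
\end{rmk}

We also prove one implication of the global conjecture of \cite{WZ1}. Let $k$ be a number field with ring of adeles $\A$. For cusp forms $f$ on $\PGSp_6(\A)$ and $f'$ on $\PGSp_4(\A)$, put
\[
\cP(f,f')=\int_{\A^\times H(k)\backslash H(\A)}f(a\oplus a')f'(a)\,d(a,a').
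\]

\begin{thm}\label{T:global}
Let $\sigma$ and $\pi$ be irreducible cuspidal automorphic representations of $\PGSp_6(\A)$ and $\PGSp_4(\A)$, each tempered at infinitely many places. Assume that the forms in $\sigma$, restricted to $\Sp_6(\A)$, have zero theta lift to the split group $\OO_6(\A)$. If $\cP$ is non-zero on $\sigma\boxtimes\pi$, then
\[
L(\tfrac12,\sigma\times\pi,\Spin_7\otimes\Spin_5)\neq0.
\]
Here the $L$-function is the completed Rankin--Selberg $L$-function of the weak spin lifts of $\sigma$ and $\pi$ to $\GL_8(\A)$ and $\GL_4(\A)$.
\end{thm}

The converse implication is not proved here. For the present state of the corresponding problem for orthogonal groups, see the introduction of \cite{HK}.

\subsection{An outline of the proof}

The Siegel parabolic subgroup of $\GSO_8$ contains a subgroup $\GSp_4\ltimes U$ of Shalika type. We begin with an isomorphism
\begin{equation}\label{E:outline1}
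\Theta(\sigma)_{U,\psi_U}\simeq\sigma_{\Sp(W_2)}
\end{equation}
of representations of $\GSp_4(F)$. An outer automorphism $t$ of $\PGSO_8$ carries this subgroup to the Bessel subgroup of the pair $(\SO_8,\SO_5)$. This gives
\begin{equation}\label{E:outline2}
m(\sigma,\pi)=\sum_{\tau}m_B(\tau,\pi),
\end{equation}
where $\tau$ runs through the constituents of $\Theta(\sigma)\circ t$ on $\SO_8(F)$, and $m_B$ is the Gross--Prasad multiplicity computed by Waldspurger \cite{Wal}. It remains to prove that, as $\sigma$ runs through a packet, these $\tau$ run exactly once through a packet of $\SO_8(F)$. We deduce this from the invariance of stability under $t$, by a counting argument based on the braid relation in the outer automorphism group.

Computations like (\ref{E:outline1}) are familiar in the theory of the theta correspondence; see \cite{GT10} for Shalika periods on $\GL_4$. The use of the lift to $\PGSO_8$ followed by triality comes from \cite{CG} and \cite{GS}. Related comparisons of packets, obtained by global methods, appear in \cite{GS}.

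In \S\,\ref{S:formula} we prove (\ref{E:outline1}) and (\ref{E:outline2}). In \S\,\ref{S:proof} we derive Theorem \ref{T:main} and its corollaries from Proposition \ref{P:packets}, which is the comparison of packets. That proposition is proved in \S\,\ref{S:packets}. Theorem \ref{T:global} is proved in \S\,\ref{S:global}.

\subsection{Notation}

Except in \S\,\ref{S:global}, we identify an algebraic group with its group of $F$-points, and all representations are smooth. Fix a non-trivial additive character $\psi$ of $F$. Subscripts denote coinvariants. If $\gamma$ is an automorphism of a group and $\Sigma$ is a representation, we write $\Sigma^\gamma=\Sigma\circ\gamma$, so that $(\Sigma^\gamma)^\delta=\Sigma^{\gamma\delta}$. The character of $\Sigma$ is denoted by $\chi_\Sigma$.

Let $\beta$ and $\beta_4$ be the symplectic forms on $W$ and $W_4$. Let $X$ be the vector space underlying $W_4$, with basis $e_1,\dots,e_4$, and equip $V=X\oplus X^*$ with the quadratic form $x+x^*\mapsto x^*(x)$. The stabilizer of $X$ in $\GSO(V)$ has a Levi component consisting of the elements
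\[
\mathbf m(a,\nu)=a\oplus\nu\,(a^*)^{-1}\qquad(a\in\GL(X),\ \nu\in\GL_1).
\]
Its unipotent radical is $U=\{\mathbf n(b)\mid b\in\wedge^2X\}$, on which $\mathbf m(a,\nu)$ acts by $\nu^{-1}\wedge^2a$. We regard $\beta_4$ as a linear form on $U$, and put $\psi_U(\mathbf n(b))=\psi(\langle b,\beta_4\rangle)$. The stabilizer of $\beta_4$ in the Levi component consists of the elements $\mathbf m(a)=\mathbf m(a,\nu(a))$ with $a\in\GSp(W_4)$. Put
\[
R=\mathbf m(\GSp(W_4))\ltimes U,
\]
and extend $\psi_U$ to $R$ trivially on the first factor.

Let $G'=\PGSO(V)$, the split adjoint group of type $D_4$, with simple roots
\[
\alpha_1=\epsilon_1-\epsilon_2,\quad\alpha_2=\epsilon_2-\epsilon_3,\quad\alpha_3=\epsilon_3-\epsilon_4,\quad\alpha_4=\epsilon_3+\epsilon_4.
\]
Let $\theta$ be conjugation by the element of $\OO(V)$ which exchanges $e_4$ and $e_4^*$ and fixes the other basis vectors. Fix a $\theta$-stable pinning of $G'$, and let $t$ be the pinned automorphism which exchanges $\alpha_1$ and $\alpha_4$. Then $\theta$ and $t$ are two transpositions in the group $S_3$ of pinned automorphisms, so
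\begin{equation}\label{E:braid}
\theta^2=t^2=1,\qquad t\theta t=\theta t\theta.
\end{equation}
Restriction from $G'$ to $\SO(V)$ means pull-back along the natural isogeny $\SO(V)\to G'$.

\subsection{Weil representation}

We realize the Weil representation $\omega$ of $\Sp(W)\times\OO(V)$ on the Schwartz space of $\Hom(X,W)$. It extends in the usual way (cf.\,\cite{Rob}) to the group of pairs $(g,h)\in\GSp(W)\times\GO(V)$ with $\nu(g)=\nu(h)$. With a suitable scaling of $\mathbf n$, we have
\begin{equation}\label{E:Weil}
\begin{split}
\omega(1,\mathbf n(b))\varphi(T)&=\psi(\langle b,T^*\beta\rangle)\,\varphi(T),\\
\omega(g,\mathbf m(a,\nu(g)))\varphi(T)&=|\det a|^{3}|\nu(g)|^{-6}\,\varphi(g^{-1}Ta).
\end{split}
\end{equation}
The scalar in the second line is $1$ when $a\in\GSp(W_4)$ and $\nu(a)=\nu(g)$. In particular, $(z,z)$ acts trivially for $z\in F^\times$.

For an irreducible representation $\sigma$ of $\GSp(W)$, we put
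\[
\Theta(\sigma)=(\omega\otimes\sigma)_{\Sp(W)}.
\]
An element $h\in\GO(V)$ acts on this space by $\omega(g,h)\otimes\sigma(g)$, for any $g$ with $\nu(g)=\nu(h)$. Unless otherwise stated, we view $\Theta(\sigma)$ as a representation of $\GSO(V)$. It has the same central character as $\sigma$. If this character is trivial, then $\sigma$ is self-dual and $\Theta(\sigma)$ is its big theta lift.

\section{Formula for multiplicities}\label{S:formula}

\subsection{Twisted Jacquet modules}

\begin{prop}\label{P:Jacquet}
For every irreducible representation $\sigma$ of $\GSp(W)$, we have
\[
\Theta(\sigma)_{U,\psi_U}\simeq\sigma_{\Sp(W_2)}
\]
as representations of $\GSp(W_4)\simeq H/\Sp(W_2)$. Consequently,
\[
m(\sigma,\pi)=\dim\Hom_R(\Theta(\sigma)\otimes\pi,\psi_U).
\]
\end{prop}

\begin{proof}
Let $\cE=\{T\in\Hom(X,W)\mid T^*\beta=\beta_4\}$. By (\ref{E:Weil}), the group $U$ acts at each point $T$ through a character, and this character equals $\psi_U$ precisely on the closed set $\cE$. Hence restriction of functions identifies $\omega_{U,\psi_U}$ with $C_c^\infty(\cE)$, and
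\[
\Theta(\sigma)_{U,\psi_U}=(C_c^\infty(\cE)\otimes\sigma)_{\Sp(W)}.
\]
The elements of $\cE$ are the isometric embeddings of $W_4$ into $W$. By Witt's theorem they form one orbit under $\Sp(W)$, and the stabilizer of the inclusion $T_0$ is $\Sp(W_2)$. Both groups are unimodular. By Frobenius reciprocity, the map
\[
\varphi\otimes v\longmapsto\int_{\Sp(W_2)\backslash\Sp(W)}\varphi(g^{-1}T_0)\,[\sigma(g)v]\,dg
\]
therefore induces an isomorphism of $\Theta(\sigma)_{U,\psi_U}$ onto $\sigma_{\Sp(W_2)}$. Here the brackets denote the class in the coinvariants.

Let $h=a\oplus a'$ with $(a,a')\in H$. Since $T_0a=hT_0$, we have
\begin{equation}\label{E:equivariance}
\omega(h,\mathbf m(a))\varphi(g^{-1}T_0)=\varphi(h^{-1}g^{-1}hT_0).
\end{equation}
The substitution $g\mapsto hgh^{-1}$ preserves the invariant measure, and it shows that the isomorphism intertwines $\mathbf m(a)$ with $\sigma(h)$. Finally, $\Sp(W_2)\subset H$ acts trivially on $\pi$, so that
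\[
\Hom_H(\sigma\boxtimes\pi,\C)=\Hom_{\GSp(W_4)}(\sigma_{\Sp(W_2)}\otimes\pi,\C).
\]
This gives the last assertion.
\end{proof}

\subsection{The Bessel subgroup}

Let $V_6$ be the orthogonal complement of $Fe_1\oplus Fe_1^*$ in $V$. Let $U_1\simeq V_6$ be the unipotent radical of the stabilizer of the line $Fe_1$. An anisotropic vector $v\in V_6$ determines its orthogonal complement $V_5\subset V_6$, the Bessel subgroup $B=\SO(V_5)\ltimes U_1$ of $\SO(V)$, and a character $\psi_B$ of $B$. The character is trivial on $\SO(V_5)$ and is given on $U_1$ by $x\mapsto\psi((x,v))$. Since $-1\notin B$, we may regard $B$ as a subgroup of $G'$.

\begin{lemma}\label{L:Bessel}
For a suitable anisotropic vector $v$, the automorphism $t$ restricts to an isomorphism of algebraic groups from $B$ onto the image of $R$ in $G'$. It carries $\SO(V_5)$ onto $\PGSp(W_4)$, and $\psi_U\circ t=\psi_B$.
\end{lemma}

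\begin{proof}
The stabilizers of $Fe_1$ and of $X$ in $G'$ are the maximal parabolic subgroups attached to $\alpha_1$ and $\alpha_4$. So $t$ exchanges them, together with their standard Levi components $L_1$ and $L_4$. The linear form $\beta_4\circ t$ on $U_1$ is of the form $x\mapsto(x,v)$ for some $v\in V_6$.

The stabilizer of $\beta_4$ in $L_4$ is $\PGSp(W_4)$. It has dimension $10$, while $\dim L_4=16$ and $\dim U=6$. Thus the orbit of $\beta_4$ is Zariski open, and so is the $L_1$-orbit of $v$. As $L_1$ preserves the isotropic cone, $v$ is anisotropic. The group $\SO(V_5)$ fixes $v$, so $t$ embeds it into $\PGSp(W_4)$. Both groups are connected of dimension $10$, and hence the embedding is an isomorphism.
\end{proof}

The lemma and its proof are valid over any field of characteristic zero. We use it to view representations of $\PGSp(W_4)$ as representations of $\SO(V_5)$. This is the usual identification, since every automorphism of $\PGSp_4$ over $F$ is conjugation by a rational point. For a representation $\tau$ of $\SO(V)$, put
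\[
m_B(\tau,\pi)=\dim\Hom_B(\tau\otimes\pi,\psi_B).
\]
The element of $\OO(V)$ which is $-1$ on $V_5$ and $1$ on $V_5^\perp$ has determinant $-1$. It centralizes $\SO(V_5)$ and preserves $(B,\psi_B)$. Hence $m_B(\tau^\theta,\pi)=m_B(\tau,\pi)$.

Proposition \ref{P:Jacquet} and Lemma \ref{L:Bessel} give the following formula.

\begin{prop}\label{P:formula}
Let $\sigma$ and $\pi$ be irreducible representations of $\PGSp(W)$ and $\PGSp(W_4)$. Then
\[
m(\sigma,\pi)=m_B\big(\Theta(\sigma)^t|_{\SO(V)},\pi\big).
\]
\end{prop}

\subsection{Theta lifts of tempered representations}

We need the following results on the dual pair $\Sp(W)\times\OO(V)$.
\begin{itemize}
\item[(T1)] The big theta lift of an irreducible tempered representation of $\Sp(W)$ with parameter $\phi$ is either zero, or irreducible and tempered with parameter $\phi\oplus\1$. Every irreducible tempered representation of $\SO(V)$ whose parameter contains $\1$ occurs in the restriction of such a lift (\cite[Appendix C]{GI}, \cite{AG}).
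\item[(T2)] Non-zero lifts of inequivalent representations are inequivalent \cite{GT16}.
\item[(T3)] A representation of $\OO(V)$ and its twist by $\det$ cannot both be lifts from $\Sp(W)$. Indeed, the ranks of their first occurrences add up to $\dim V=8$ \cite{SZ}.
\item[(T4)] The restriction of an irreducible representation of $\GSp(W)$ to $\Sp(W)$ is multiplicity free \cite{AP}.
\end{itemize}
The restriction to $\SO(V)$ of an irreducible tempered representation $\Sigma$ of $G'$ is a finite sum of tempered representations. They are conjugate under $G'$, and so have a common parameter, which we denote by $M(\Sigma)$.

\begin{lemma}\label{L:theta}
The map $\sigma\mapsto\Theta(\sigma)$ is a bijection between the irreducible tempered representations of $\PGSp(W)$ with $\Theta(\sigma)\neq0$ and the irreducible tempered representations $\Sigma$ of $G'$ with $\1\subset M(\Sigma)$. We have
\[
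M(\Theta(\sigma))=\phi_\sigma\oplus\1,\qquad\Theta(\sigma)^\theta\simeq\Theta(\sigma).
\]
Moreover, $\sigma|_{\Sp(W)}$ and $\Theta(\sigma)|_{\SO(V)}$ determine each other.
\end{lemma}

\begin{proof}
By (T4), we have $\sigma|_{\Sp(W)}=\bigoplus_i\sigma_i$ with inequivalent $\sigma_i$. The contragredient of $\sigma_i$ is a $\GSp(W)$-conjugate of $\sigma_i$, so it has parameter $\phi_\sigma$. Now $\Theta(\sigma)|_{\OO(V)}=\bigoplus_i\Theta_i$, where $\Theta_i$ is the big theta lift of $\sigma_i^\vee$. As $\nu$ is surjective on $\GSO(V)$, this group permutes the $\Theta_i$ transitively.

Suppose that they are non-zero. By (T1)--(T3), their restrictions to $\SO(V)$ are irreducible, tempered and pairwise inequivalent. Hence $\Theta(\sigma)$ is irreducible and tempered, with the stated parameter. It is $\theta$-invariant because it extends to $\GO(V)$. The last assertion of the lemma follows from (T2) and (T3).

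Suppose that $\Theta(\sigma')\simeq\Theta(\sigma)$. Then $\sigma'$ and $\sigma$ have the same restriction, so $\sigma'=\sigma\otimes\chi\circ\nu$ for a character $\chi$. By definition $\Theta(\sigma')=\Theta(\sigma)\otimes\chi\circ\nu$. An irreducible representation with multiplicity free restriction is fixed by the twist $\chi\circ\nu$ exactly when $\chi\circ\nu$ is trivial on the stabilizer of a constituent. The stabilizers of $\sigma_1$ and $\Theta_1$ have the same image under $\nu$. Hence $\sigma'\simeq\sigma$.

Finally, let $\Sigma$ be tempered with $\1\subset M(\Sigma)$. By (T1), a constituent of $\Sigma|_{\SO(V)}$ occurs in $(\omega\otimes\sigma_1)_{\Sp(W)}$ for some tempered $\sigma_1$. Since $(-1,-1)$ acts trivially on $\omega$, we have $\sigma_1(-1)=1$. Thus $\sigma_1$ occurs in an irreducible tempered representation $\sigma$ of $\PGSp(W)$. The restrictions of $\Sigma$ and $\Theta(\sigma)$ have a constituent in common, so $\Sigma=\Theta(\sigma)\otimes\chi\circ\nu=\Theta(\sigma\otimes\chi\circ\nu)$ for a character $\chi$ with $\chi^2=\1$.
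\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\subsection{Packets and spin parameters}\label{SS:data}

Let $M$ be a tempered orthogonal parameter of dimension $8$ and determinant $\1$. The packet $\Pi(M)$ is a finite set of classes $[\tau]=\{\tau,\tau^\theta\}$ of tempered representations of $\SO(V)$. We use the following properties of these packets.
\begin{itemize}
\item[(A1)] A Whittaker datum determines a bijection $[\tau]\mapsto\eta_\tau$ from $\Pi(M)$ onto the set of characters of $A_M^+/\langle z_M\rangle$, and $\Pi(M)$ contains a generic class \cite[Theorem 1.5.1 and Proposition 8.3.2]{Art13}.
\item[(A2)] Conjugation by $h\in\GSO(V)$ preserves $\Pi(M)$, and multiplies $\eta_\tau$ by the character $a\mapsto(\det M^a)(\nu(h))$. A change of Whittaker datum multiplies $\eta_\tau$ by a character of the same form (\cite{Kal}, \cite{Xu16}).
\item[(A3)] A finite linear combination $\sum_{[\tau]}c_{[\tau]}(\chi_\tau+\chi_{\tau^\theta})$ of tempered characters is stable if and only if $c$ is constant on each packet (\cite[Chapters 2 and 6]{Art13} and \cite{Moe}, together with the reduction to discrete parameters in \cite{Art96}).
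\end{itemize}
Let $\mathrm{Orb}(M)$ be the set of $G'$-orbits in $\Pi(M)$, and let $n(M)$ be its cardinality. The map $a\mapsto\det M^a$ embeds $A_M^+/A_M^1$ into the dual of $F^\times/F^{\times2}$. So the characters in (A2) are exactly the characters of $A_M^+/A_M^1$, and $[\tau]\mapsto\eta_\tau|_{A_M^1}$ induces a bijection
\begin{equation}\label{E:orbits}
\mathrm{Orb}(M)\ \xrightarrow{\ \sim\ }\ \Hom(A_M^1/\langle z_M\rangle,\{\pm1\}).
\end{equation}
It does not depend on the Whittaker datum.

Let $\Sigma$ be an irreducible tempered representation of $G'$. The classes of the constituents of $\Sigma|_{\SO(V)}$ form an orbit $\cO(\Sigma)\in\mathrm{Orb}(M(\Sigma))$. Note that $M(\Sigma^\theta)=M(\Sigma)$ and $\cO(\Sigma^\theta)=\cO(\Sigma)$. Xu \cite{Xu16}, \cite{Xu18} partitions the $\theta$-classes of tempered representations of $G'$ into packets. Let $\cX(\Sigma)$ be a set of representatives for the packet of $\Sigma$, chosen so that $\Sigma\in\cX(\Sigma)$. His results give the following.
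\begin{itemize}
\item[(X1)] The map $\cO$ is a bijection from $\cX(\Sigma)$ onto $\mathrm{Orb}(M(\Sigma))$.
\item[(X2)] The sum of $\chi_{\Sigma'}+\chi_{\Sigma'^\theta}$ over $\Sigma'\in\cX(\Sigma)$ is stable.
\end{itemize}

Now let $\sigma$ be an irreducible tempered representation of $\PGSp(W)$ with $\Theta(\sigma)\neq0$. We define
\[
M_\sigma=M(\Theta(\sigma)^t),\qquad\Pi(\sigma)=\{\sigma'\text{ irreducible tempered}\mid\Theta(\sigma')\in\cX(\Theta(\sigma))\},
\]
and we let $\eta_\sigma$ be the image of $\cO(\Theta(\sigma)^t)$ under (\ref{E:orbits}). By (X1) and Lemma \ref{L:theta}, every member of $\cX(\Theta(\sigma))$ is a theta lift, and so is $\theta$-invariant. Thus no choice of representatives is involved, and $\Theta$ maps $\Pi(\sigma)$ bijectively onto $\cX(\Theta(\sigma))$. In particular,
\begin{equation}\label{E:size}
\#\Pi(\sigma)=n(\phi_\sigma\oplus\1).
\end{equation}
By Lemma \ref{L:theta}, this is also the number of $\GSp(W)$-orbits in $\Pi(\phi_\sigma)$ with non-zero theta lift.

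\begin{prop}\label{P:packets}
(1) Let $\Sigma$ be an irreducible tempered representation of $G'$. Then $\Sigma|_{\SO(V)}$ is a direct sum of exactly one representative of each class in $\cO(\Sigma)$.

(2) Let $\sigma$ be as above. The map $\sigma'\mapsto\cO(\Theta(\sigma')^t)$ is a bijection from $\Pi(\sigma)$ onto $\mathrm{Orb}(M_\sigma)$.
\end{prop}

The proof is given in \S\,\ref{S:packets}.

\subsection{The dichotomy}

We state the case of the local Gross--Prasad conjecture which we need. It was proved by Waldspurger \cite{Wal}; see \cite[\S\S\,6 and 17]{GGP} for the formulation. The determinant factors in the general recipe are trivial here, because $\dim N=4$ and $\det M=\1$.

\begin{thm}[Waldspurger]\label{T:GP}
Let $M$ be as in \S\,\ref{SS:data}, and let $N$ be a tempered symplectic parameter of dimension $4$. For $[\tau]\in\Pi(M)$ and $\pi\in\Pi(N)$, we have $m_B(\tau,\pi)\leq1$. For the Whittaker datum determined by $V_5\subset V$, equality holds if and only if
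\[
\eta_\tau(a)=\varepsilon(M^a\otimes N)\ \text{ for all }a\in A_M^+,\qquad
\eta_\pi(b)=\varepsilon(M\otimes N^b)\ \text{ for all }b\in A_N.
\]
Such a pair $([\tau],\pi)$ exists on the split groups if and only if $\varepsilon(M\otimes N)=1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $\Theta(\sigma)=0$, then $m(\sigma,\pi)=0$ by Proposition \ref{P:formula}. Assume that $\Theta(\sigma)\neq0$. Propositions \ref{P:formula} and \ref{P:packets}-(1) give
\begin{equation}\label{E:sum}
m(\sigma,\pi)=\sum_{[\tau]\in\cO(\Theta(\sigma)^t)}m_B(\tau,\pi).
\end{equation}
By Theorem \ref{T:GP} and (A1), the right-hand side is at most $1$. If it equals $1$, then the two conditions in (1) hold.

Conversely, assume these conditions. We have $N=N^{z_N}\oplus N_0\oplus N_0^\vee$ for some $N_0$, and
\[
\varepsilon(M\otimes(N_0\oplus N_0^\vee))=\det(M\otimes N_0)(-1)=1.
\]
Hence $\varepsilon(M\otimes N)=\eta_\pi(z_N)=1$. By Theorem \ref{T:GP}, there is a class $[\tau]\in\Pi(M)$ with $\eta_\tau(a)=\varepsilon(M^a\otimes N)$ on $A_M^+$, and it satisfies $m_B(\tau,\pi)=1$. The restriction of $\eta_\tau$ to $A_M^1$ is $\eta_\sigma$. By (\ref{E:orbits}), the class $[\tau]$ occurs in (\ref{E:sum}). This proves (1).

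Assertion (2) follows from Proposition \ref{P:packets}-(2) and (\ref{E:orbits}). Finally, (\ref{E:sum}) and Proposition \ref{P:packets}-(2) show that
\[
\sum_{\sigma'\in\Pi(\sigma)}\ \sum_{\pi'\in\Pi(N)}m(\sigma',\pi')=\sum_{[\tau]\in\Pi(M)}\ \sum_{\pi'\in\Pi(N)}m_B(\tau,\pi').
\]
Thus (3) follows from Theorem \ref{T:GP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:stable}]
The packet $\Pi(\phi_\sigma\oplus\1)$ is non-empty. By (T1), some member of $\Pi(\phi_\sigma)$ has non-zero theta lift, so $\Theta(\sigma)\neq0$. Since $\Pi(\phi_\sigma)$ is a single orbit, (\ref{E:size}) and the sentence after it give $\Pi(\sigma)=\{\sigma\}$. Since $N$ is irreducible, $\Pi(N)=\{\pi\}$. Now apply Theorem \ref{T:main}-(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:WZ}]
Fix a packet $P_0$, and let $\phi$ and $M$ be the compositions of its parameter with $\mathrm{std}$ and $\mathrm{spin}$. Let $S$ be the set of irreducible tempered $\sigma$ with $\Theta(\sigma)\neq0$, $\phi_\sigma\simeq\phi$ and $M_\sigma\simeq M$. This set is finite, since $\Pi(\phi)$ and $F^\times/F^{\times2}$ are finite.

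For a packet $P$, let $P^+$ be the set of its members with non-zero theta lift. By (a) and (b), the set $S$ is a disjoint union of sets $P^+$, one of which is $P_0^+$, and each of them has $n(\phi\oplus\1)$ elements. By Theorem \ref{T:main}-(2) and (\ref{E:size}), the set $S$ is also a disjoint union of sets $\Pi(\sigma)$ of that same cardinality. So the two partitions have the same number $r$ of parts. Theorem \ref{T:main}-(3) gives
\[
\sum_{\sigma\in S}\ \sum_{\pi\in\Pi(N)}m(\sigma,\pi)=r\cdot\frac{1+\varepsilon(M\otimes N)}{2}.
\]
By (c), each of the $r$ sets $P^+$ contributes $0$ or $1$ to the left-hand side. Hence each contributes $(1+\varepsilon(M\otimes N))/2$. The members of $P\smallsetminus P^+$ have multiplicity zero, and the corollary follows.
\end{proof}

\section{Packets under triality}\label{S:packets}

In this section we prove Proposition \ref{P:packets}. Recall that a linear combination of characters is stable if it is constant on strongly regular stable conjugacy classes. This property is preserved by automorphisms of the algebraic group, and by pull-back along $\SO(V)\to G'$.

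\subsection{Restriction to $\SO(V)$}

\begin{proof}[Proof of Proposition \ref{P:packets}-(1)]
Put $M=M(\Sigma)$. By (X1), each class $[\tau]\in\Pi(M)$ lies in $\cO(\Sigma')$ for a unique $\Sigma'\in\cX(\Sigma)$. Let $\mu([\tau])\geq1$ be the number of constituents of $\Sigma'|_{\SO(V)}$, counted with multiplicity, which belong to $[\tau]$. The pull-back of the stable character in (X2) is
\[
\sum_{[\tau]\in\Pi(M)}\mu([\tau])(\chi_\tau+\chi_{\tau^\theta}).
\]
By (A3), the function $\mu$ is constant.

By (A1), we may evaluate $\mu$ on a generic class $[\tau]$. Every Whittaker datum of $\SO(V)$ is preserved by an element of $\OO(V)$ of determinant $-1$. Hence $\tau$ and $\tau^\theta$ are generic for the same datum. The isogeny $\SO(V)\to G'$ identifies maximal unipotent subgroups, so the corresponding $\Sigma'$ has at least $\mu([\tau])$ linearly independent Whittaker functionals. Uniqueness of Whittaker models gives $\mu=1$.
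\end{proof}

\subsection{Counting orbits}

\begin{lemma}\label{L:cover}
Let $(\Sigma_i)_{i\in I}$ be a finite family of irreducible tempered representations of $G'$, with repetitions allowed, such that $\sum_i\chi_{\Sigma_i}$ is stable. For each $j\in I$, every element of $\mathrm{Orb}(M(\Sigma_j))$ equals $\cO(\Sigma_i)$ for some $i\in I$.
\end{lemma}

\begin{proof}
The pull-back of $\sum_i(\chi_{\Sigma_i}+\chi_{\Sigma_i^\theta})$ to $\SO(V)$ is a stable combination as in (A3). The coefficient of a class is positive if the class lies in some $\cO(\Sigma_i)$, and is zero otherwise. The coefficients are constant on $\Pi(M(\Sigma_j))$, and positive on $\cO(\Sigma_j)$. So they are positive on the whole packet.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:packets}-(2)]
Put
\[
\Sigma=\Theta(\sigma),\qquad L=M(\Sigma),\qquad M=M(\Sigma^t),\qquad\cX=\cX(\Sigma),\qquad\cY=\cX(\Sigma^t).
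\]
By (X1), we have $\#\cX=n(L)$ and $\#\cY=n(M)$.

The members of $\cX$ are $\theta$-invariant. By (X2), the sum of their characters is stable, and hence so is $\sum_{\Sigma'\in\cX}\chi_{\Sigma'^t}$. Lemma \ref{L:cover} shows that
\begin{equation}\label{E:cover}
\mathrm{Orb}(M)\subset\{\cO(\Sigma'^t)\mid\Sigma'\in\cX\}.
\end{equation}
It therefore suffices to prove that $n(L)\leq n(M)$. Indeed, (\ref{E:cover}) then forces $\Sigma'\mapsto\cO(\Sigma'^t)$ to be a bijection from $\cX$ onto $\mathrm{Orb}(M)$.

The inequality is clear if $L\simeq M$, so assume that $L\not\simeq M$. Consider the family formed by the $2n(M)$ representations
\[
\Sigma''^{\,t},\quad\Sigma''^{\,\theta t}\qquad(\Sigma''\in\cY).
\]
The sum of their characters is obtained by applying $t$ to the stable character (X2) of $\cY$, so it is stable. Taking $\Sigma''=\Sigma^t$, we see that the family contains $\Sigma$ and $\Sigma^{t\theta t}$. By (\ref{E:braid}) and the $\theta$-invariance of $\Sigma$, we have
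\[
\Sigma^{t\theta t}=\Sigma^{\theta t\theta}\simeq(\Sigma^t)^\theta.
\]
Hence $M(\Sigma^{t\theta t})=M$, and both $L$ and $M$ occur as parameters of members of the family. By Lemma \ref{L:cover}, the orbits of its members cover the disjoint sets $\mathrm{Orb}(L)$ and $\mathrm{Orb}(M)$. Therefore
\[
n(L)+n(M)\leq2n(M),
\]
which is the required inequality.
\end{proof}

\section{Global periods}\label{S:global}

We now work over the number field $k$, with a non-trivial character $\psi$ of $k\backslash\A$. For an algebraic group $J$, write $[J]=J(k)\backslash J(\A)$. Let $\sigma$ and $\pi$ be as in Theorem \ref{T:global}. For $f\in\sigma$ and a Schwartz function $\varphi$ on $\Hom(X,W)(\A)$, define
\[
\vartheta(f,\varphi)(h)=\int_{[\Sp(W)]}\ \sum_{T\in\Hom(X,W)(k)}\omega(g_1g,h)\varphi(T)\,f(g_1g)\,dg_1,
\]
where $h\in\GSO(V)(\A)$, and $g\in\GSp(W)(\A)$ satisfies $\nu(g)=\nu(h)$. This is a function on $[G']$. For $f'\in\pi$ and a function $\Phi$ on $[G']$, put
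\[
\mathcal S(\Phi,f')=\int_{[\PGSp(W_4)]}\int_{[U]}\Phi(u\,\mathbf m(a))\,\overline{\psi_U(u)}\,f'(a)\,du\,da.
\]

\begin{lemma}\label{L:unfolding}
With compatible Haar measures, we have
\[
\mathcal S(\vartheta(f,\varphi),f')=\int_{\Sp(W_2)(\A)\backslash\Sp(W)(\A)}\varphi(g^{-1}T_0)\,\cP(\sigma(g)f,f')\,dg.
\]
If $\cP(f,f')\neq0$, then this is non-zero for some $\varphi$.
\end{lemma}

\begin{proof}
By (\ref{E:Weil}), integration over $[U]$ retains only the terms with $T\in\cE(k)$. These form the $\Sp(W)(k)$-orbit of $T_0$. Choose $h=a\oplus a'$ with $(a,a')\in H(\A)$. We unfold the sum, use (\ref{E:equivariance}), and conjugate the variable of integration by $h$. This gives
\[
\int_{[U]}\vartheta(f,\varphi)(u\,\mathbf m(a))\overline{\psi_U(u)}\,du
=\int_{\Sp(W_2)(\A)\backslash\Sp(W)(\A)}\varphi(g^{-1}T_0)\int_{[\Sp(W_2)]}f(rhg)\,dr\,dg.
\]
Now multiply by $f'(a)$ and integrate over $a$. The integrals over $r$ and $a$ combine to give $\cP(\sigma(g)f,f')$. The interchange is justified because $f$ and $f'$ are bounded and $\varphi$ is integrable on the closed orbit $\cE(\A)$.

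The function $g^{-1}T_0\mapsto\cP(\sigma(g)f,f')$ on $\cE(\A)$ is continuous. If it is non-zero at $T_0$, it suffices to take $\varphi\geq0$ with $\varphi(T_0)>0$ and with support in a small neighbourhood of $T_0$.
\end{proof}

We use two further results.
\begin{itemize}
\item[(G1)] Let $\sigma_v$ be unramified, and let $\Sigma_v$ be an unramified irreducible quotient of $\Theta(\sigma_v)$. For almost all $v$, the Satake parameter of $\Sigma_v$ is the image of that of $\sigma_v$ under the standard inclusion $\Spin_7(\C)\subset\Spin_8(\C)$ (\cite{CG}, \cite{GS}).
\item[(G2)] Let $\tau$ and $\pi$ be irreducible cuspidal automorphic representations of $\SO(V)(\A)$ and $\SO(V_5)(\A)$ with generic Arthur parameters. If their Bessel period is non-zero, then the Rankin--Selberg $L$-function of the two parameters is non-zero at $s=\frac12$ (Jiang--Zhang \cite[Theorem 5.7]{JZ}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:global}]
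By Lemma \ref{L:unfolding}, we can choose $f$, $f'$ and $\varphi$ with $\mathcal S(\vartheta(f,\varphi),f')\neq0$. By continuity, we may take them finite under the maximal compact subgroups. The lift of $\sigma$ to the split group $\OO_6$ vanishes by assumption. So the tower property \cite{Ral} shows that $\vartheta(f,\varphi)$ and all its right translates are cuspidal on $\SO(V)(\A)$. Thus $\vartheta(f,\varphi)$ is a cusp form on $G'(\A)$.

Decomposing the theta lift of $\sigma$, we obtain an irreducible cuspidal representation $\Sigma$ of $G'(\A)$ such that $\mathcal S$ is non-zero on $\Sigma\boxtimes\pi$. At each finite place, $\Sigma_v$ is a quotient of $\Theta(\sigma_v)$.

For $\Phi\in\Sigma$, the pull-back of $\Phi\circ t$ to $\SO(V)(\A)$ is a cusp form. By Lemma \ref{L:Bessel}, its Bessel period against $f'$ is $\mathcal S(\Phi,f')$. Hence some irreducible cuspidal summand $\tau$ of the space of these pull-backs has a non-zero Bessel period against $\pi$.

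The homomorphism dual to $\SO(V)\to G'\xrightarrow{t}G'$ is a half-spin representation of $\Spin_8(\C)$. Its restriction to $\Spin_7(\C)$ is the spin representation. By (G1), the transfer of $\tau$ to $\GL_8(\A)$ is therefore a weak spin lift of $\sigma$. In particular, the Satake parameters of $\tau$ are tempered at infinitely many places. A non-generic Arthur parameter has non-tempered Satake parameters at all of its unramified places. So the parameter of $\tau$ is generic, and the same argument applies to $\pi$. The theorem now follows from (G2).
\end{proof}

\end{document}
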